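\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sas}{S\alpha S}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Star bodies and moments of arbitrary norms of symmetric stable
  vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Moments of the Euclidean norm of a symmetric $\alpha$-stable vector
  in $\R^d$ are spherical integrals of the gauge of its associated
  star body, and so they are ordered whenever the star bodies are
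  nested. This work extends the comparison to all norms. If the star
  body of $\eta$ contains that of $\xi$, then
  $\Prob{\eta\in RL}\geq e^{-Cd/R^2}\Prob{\xi\in L}$ for every centred
  convex body $L$ and every $R>0$, where $C$ depends only on $\alpha$.
  Hence moments of order $\lambda\in(-d,\alpha)$ compare up to the
  factor $C\sqrt{d/(1+|\lambda|)}$. Both bounds have optimal order for
  $\alpha<1$, and are optimal up to a logarithmic factor for
  $1\leq\alpha<2$. For each fixed $\lambda$ the exact order of the
  best factor is found: it is $\sqrt d$, $\sqrt{d/\log\log d}$ or
  $\sqrt{d/(\log d)^{\alpha-1}}$ according as $\alpha<1$, $\alpha=1$
  or $1<\alpha<2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetric $\alpha$-stable ($\sas$) random vector $\xi$ in $\R^d$ has
characteristic function $\exp\{-\|u\|_{F_\xi}^\alpha\}$, where $F_\xi$
is its \emph{associated star body}. Molchanov \cite[Th.~6.1]{mol}
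proved that the Euclidean norm of $\xi$ satisfies
\begin{equation}
  \label{eq:mol}
  \E\|\xi\|^\lambda=\frac{2^{\lambda-1}}{\pi^{d/2}}\,
  \Gamma\Big(\frac{d+\lambda}{2}\Big)
  \frac{\Gamma(1-\frac\lambda\alpha)}{\Gamma(1-\frac\lambda2)}
  \int_{\mathbb{S}^{d-1}}\|u\|_{F_\xi}^\lambda\,du\,,
  \quad \lambda\in(-d,\alpha)\,.
\end{equation}
This formula turns geometric information into probabilistic bounds,
since it shows that a larger star body yields a smaller vector. The
present paper determines to what extent this remains true for an
\emph{arbitrary} norm.

Following \cite{mol}, write $\eta\preceq\xi$ if $\xi$ and $\eta$ are
$\sas$ and $F_\xi\subset F_\eta$. For a centred convex body $L$ put
$M_\lambda(\xi,L)=(\E\|\xi\|_L^\lambda)^{1/\lambda}$, with $M_0$
defined by continuity. Let $D_\alpha(d,\lambda)$ be the smallest $D$
such that
\begin{equation}
  \label{eq:D}
  M_\lambda(\eta,L)\leq D\,M_\lambda(\xi,L)
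\end{equation}
for all $\eta\preceq\xi$ and all $L$ in $\R^d$. In the Gaussian case
$D=1$ by Anderson's inequality \cite{and}, so we assume throughout
that $\alpha\in(0,2)$.

By \eqref{eq:mol}, inequality \eqref{eq:D} holds with $D=1$ if $L$ is
an ellipsoid. The same is true for norms that embed in $L_\lambda$,
whose relation to stable moments was studied by Koldobsky
\cite{kol99,kol05}. For general norms, John's theorem and
\eqref{eq:mol} give $D\leq\sqrt d$. For $\lambda=-k<0$ one also has
$D\leq e(1+d/k)$. This comes from integrating along rays the
covariogram $|L\cap(L+x)|/|L|$, which is positive definite and lies
between $(1-\|x\|_L/2)_+^d$ and the indicator of $2L$; see
\cite{gz,lmz} for the resulting radial mean bodies. These are the best
general bounds of which we are aware.

The failure of Gaussian comparison principles for stable laws is
classical, see \cite{lin,mp} and \cite[Ch.~5]{lt}. The Slepian
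inequalities of \cite{st94} therefore assume an ordering of L\'evy
measures. In the theory of small deviations, entropy with respect to
$\|\cdot\|_{F_\xi}$ bounds the probability of a ball from above, while
the matching bound from below is false in general \cite{all,ll}.

The main result, proved in Section~\ref{sec:main}, is the
Anderson-type inequality
\begin{equation}
  \label{eq:intro}
  \Prob{\eta\in RL}\geq e^{-Cd/R^2}\,\Prob{\xi\in L}\,,\quad R>0\,,
\end{equation}
valid for all $\eta\preceq\xi$ and all $L$. The proof differentiates
$\Prob{a\xi+b\eta\in L}$ with respect to $a$ and $b$. The two
derivatives are compared through a random Euclidean seminorm adapted
to $L$, for which the monotonicity behind \eqref{eq:mol} is available.
Sections~\ref{sec:prelim} and~\ref{sec:gauss} prepare this argument.

Section~\ref{sec:moments} derives upper bounds for moments, and
Section~\ref{sec:lower} provides the examples. To describe the
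outcome, define for $t\geq1$
\[
  \ell(t)=
  \begin{cases}
    1\,, & 0<\alpha<1\,,\\
    \log\log(16t)\,, & \alpha=1\,,\\
    (\log(16t))^{\alpha-1}\,, & 1<\alpha<2\,.
  \end{cases}
\]
On the whole range $\lambda\in(-d,\alpha)$ of \eqref{eq:mol}, with
$k=\max(1,-\lambda)$,
\begin{equation}
  \label{eq:two-sided}
  c\sqrt{\frac{d}{k\,\ell(d/k)}}\leq D_\alpha(d,\lambda)
  \leq C\sqrt{\frac dk}\,,
\end{equation}
where $c$ and $C$ depend only on $\alpha$. For instance, at
$k=\sqrt d$ the earlier bounds have order $\sqrt d$, while
\eqref{eq:two-sided} gives $d^{1/4}$. For $\alpha<1$ the two sides
match. For $\alpha\geq1$ we show that the left-hand side is the true
order for every fixed $\lambda$. If $\alpha\geq1$ and $k$ grows with
$d$, a gap of $\sqrt{\ell(d/k)}$ remains.

\section{Stable laws as Gaussian mixtures}
\label{sec:prelim}

The letters $c,C$ denote positive constants that depend only on
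$\alpha$ and may change from line to line; further dependence is shown
by a subscript. The Euclidean norm is $\|\cdot\|$, and $L^*$ is the
polar of $L$. By $G$ and $g$ we denote a standard Gaussian vector and
a standard Gaussian variable, independent of everything else.
Inequalities between symmetric matrices are those of quadratic forms.

Recall that
$\|u\|_{F_\xi}^\alpha=\int|\langle u,z\rangle|^\alpha\sigma(dz)$, where
$\sigma$ is the \emph{spectral measure} of $\xi$, see
\cite[Th.~2.4.3]{st}. Let $\nu_\xi$ be the image of
$c\,r^{-1-\alpha}dr\,\sigma(dz)$ under $(r,z)\mapsto rz$, with $c$
chosen so that
\begin{equation}
  \label{eq:nu}
  \|u\|_{F_\xi}^\alpha=\int\big(1-e^{-\langle u,x\rangle^2/2}\big)
  \nu_\xi(dx)\,.
\end{equation}
If $\Pi$ is a Poisson process with intensity $\nu_\xi$ and
$W=\sum_{x\in\Pi}xx^\top$, then $\xi$ is distributed as $W^{1/2}G$.
This is the conditionally Gaussian form of the LePage series, see
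\cite{mp,lt}. In particular, Anderson's inequality yields
\begin{equation}
  \label{eq:anderson}
  \Prob{\xi+X\in L}\leq\Prob{\xi\in L}
\end{equation}
for every $\sas$ vector $\xi$ and every $X$ independent of it.

If $\eta\preceq\xi$, then $\eta$ is supported by the linear span $H$
of the support of $\xi$. When proving upper bounds we may pass to $H$
and $L\cap H$, and so assume that $\xi$ is \emph{full-dimensional} in
a space of dimension at most $d$. Then $W$ is a.s.\ positive definite,
since the directions of the points of $\Pi$ form an infinite sample
from the normalised $\sigma$.

By homogeneity, each measure $\nu=\nu_\xi$ and each seminorm $N$
satisfy
\begin{equation}
  \label{eq:hom}
  \nu\{N>s\}=s^{-\alpha}\nu\{N>1\}\,,\qquad
  \int_{N\leq s}N^2d\nu=\frac{\alpha s^{2-\alpha}}{2-\alpha}\,\nu\{N>1\}\,.
\end{equation}
Let $A$ be a matrix. Since $\langle G,Ax\rangle$ is distributed as
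$g\|Ax\|$, Fubini's theorem gives the following forms of
\eqref{eq:mol}, in which the constants do not depend on $d$:
\begin{align}
  \label{eq:euc-mom}
  \E\|A\xi\|^\lambda&=c_\lambda\,\E\|A^\top G\|_{F_\xi}^\lambda\,,
  \quad\lambda\in(-1,\alpha)\,,\\
  \label{eq:euc-tail}
  \nu_\xi\{x:\|Ax\|>1\}&=c\,\E\|A^\top G\|_{F_\xi}^\alpha\,.
\end{align}
In particular, $\eta\preceq\xi$ implies
\begin{equation}
  \label{eq:order}
  \nu_\eta\{x:\|Ax\|>1\}\leq\nu_\xi\{x:\|Ax\|>1\}\,.
\end{equation}
By John's theorem, a seminorm $N$ of rank $n$ satisfies
$\|Ax\|\leq N(x)\leq\sqrt n\|Ax\|$ for some $A$. Thus
\eqref{eq:euc-mom} shows that, for $\eta\preceq\xi$,
\begin{equation}
  \label{eq:john}
  (\E N(\eta)^\lambda)^{1/\lambda}\leq
  \sqrt n\,(\E N(\xi)^\lambda)^{1/\lambda}\,,
  \quad\lambda\in(-1,\alpha)\,.
\end{equation}

\section{Gaussian measures of shifted bodies}
\label{sec:gauss}

Fix a centred convex body $L$. For a positive definite matrix $W$ put
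\[
  Z(W)=\Prob{W^{1/2}G\in L}\,,\qquad
  \psi_W(x)=e^{-U_W(x)}=\frac{\Prob{W^{1/2}G+x\in L}}{Z(W)}\,.
\]
The function $\psi_W$ is even, smooth with bounded derivatives, and
vanishes at infinity. It is log-concave by Pr\'ekopa's theorem, so
$U_W$ is convex and $U_W\geq U_W(0)=0$. The function
$\frac12\langle W^{-1}x,x\rangle-U_W(x)$ is the logarithm of a Laplace
transform, and so is also convex. Hence
\begin{equation}
  \label{eq:hess}
  0\leq\nabla^2U_W\leq W^{-1}\,.
\end{equation}
Let $A_W=\nabla^2U_W(0)$, and let $N_W$ be the norm with unit ball
$\{U_W\leq1\}$.

Consider a rank one perturbation $W'=W+yy^\top$. Then
\begin{equation}
  \label{eq:chi}
  \chi_W(y):=\frac{Z(W')}{Z(W)}=\E\psi_W(gy)\leq1\,,\qquad
  \psi_{W'}(x)=\frac{\E\psi_W(x+gy)}{\chi_W(y)}\,.
\end{equation}
Define $\tau_W(y)=-\nabla\chi_W(y)$. Gaussian integration by parts and
\eqref{eq:chi} give
\begin{equation}
  \label{eq:tau}
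  \tau_W(y)=\E[g\,\psi_W(gy)\nabla U_W(gy)]
  =-\E[\nabla^2\psi_W(gy)]\,y=\chi_W(y)A_{W'}y\,.
\end{equation}
For fixed $W$, the norm of $\tau_W(y)$ is thus bounded by a multiple
of $\min(1,\|y\|)$. Moreover, \eqref{eq:hess} and $yy^\top\leq W'$
imply
\begin{equation}
  \label{eq:tau-y}
  0\leq\langle\tau_W(y),y\rangle\leq1\,.
\end{equation}

\begin{lemma}
  \label{lem:gauss}
  For all positive definite $W$ and all $x,y$,
  \[
    N_{W+yy^\top}(x)\leq3N_W(x)\,,\qquad
    \|W^{1/2}A_Wx\|\leq13N_W(x)\,.
  \]
\end{lemma}
\begin{proof}
  By homogeneity, assume that $N_W(x)=1$, i.e.\ $U_W(x)=1$.
  Log-concavity gives
  \[
    \psi_W(x/2+gy)\geq\psi_W(x)^{1/2}\psi_W(2gy)^{1/2}
    \geq e^{-1/2}\psi_W(2gy)\,.
  \]
  The density of $2g$ is at least half of the density of $g$, so
  $\E\psi_W(2gy)\geq\chi_W(y)/2$. By \eqref{eq:chi},
  $U_{W'}(x/2)\leq\frac12+\log2<\frac32$. Convexity yields
  $U_{W'}(x/3)\leq1$, which is the first claim.

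  For the second claim take a unit vector $z$, and put
  $v=W^{1/2}z/\sqrt2$ and $V=W-vv^\top$. Then $V\geq W/2$, so
  $\langle V^{-1}v,v\rangle\leq1$. By \eqref{eq:hess}, for $s\in\R$,
  \[
    U_V(sv)\leq s^2/2\,,\qquad
    \langle\nabla U_V(sv),sv\rangle\leq s^2\,,\qquad
    \chi_V(v)\geq\E e^{-g^2/2}=2^{-1/2}\,.
  \]
  Furthermore,
  \[
    \E\psi_V(x+gv)=\chi_V(v)\psi_W(x)\geq\frac1{e\sqrt2}
    >e^{-2}+\Prob{|g|>2}\,.
  \]
  Hence $U_V(x+sv)\leq2$ for some $s\in[-2,2]$. As $x/2$ is the
  midpoint of $x+sv$ and $-sv$, we have $U_V(\pm x/2)\leq2$. The
  tangent plane to $U_V$ at $gv$ lies below the graph, whence
  \[
    |\langle\nabla U_V(gv),x/2\rangle|
    \leq U_V(x/2)+\langle\nabla U_V(gv),gv\rangle\leq2+g^2\,.
  \]
  Now \eqref{eq:tau}, applied to $V$ and $v$, gives
  \[
    |\langle z,W^{1/2}A_Wx\rangle|
    =\frac{\sqrt2\,|\langle\tau_V(v),x\rangle|}{\chi_V(v)}
    \leq2\,\E\big[|g|(4+2g^2)\big]=16\sqrt{2/\pi}<13\,.\qedhere
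  \]
\end{proof}

\section{Probabilities of convex bodies}
\label{sec:main}

\subsection{Derivatives with respect to the scales}

Let $\eta\preceq\xi$ be independent, with $\xi$ full-dimensional, and
put
\[
  \Phi(a,b)=-\log\Prob{a\xi+b\eta\in L}\,,\quad a>0,\ b\geq0\,.
\]
Fix $a,b>0$. Let $\Pi_1,\Pi_2$ be independent Poisson processes with
intensities $\nu_1=a^\alpha\nu_\xi$ and $\nu_2=b^\alpha\nu_\eta$, and
let $W$ be the sum of $xx^\top$ over the points of both. Then
$e^{-\Phi(a,b)}=\E Z(W)$. Denote by $\Q$ the probability measure with
density $Z(W)/\E Z(W)$, and define
\[
  I_j=\E_\Q\int(1-\chi_W(x))\,\nu_j(dx)\,,\quad j=1,2\,.
\]
By Parseval's identity, $e^{-\Phi(a,b)}$ is a constant multiple of
\[
  \int\widehat{\Ind{L}}(u)
  \exp\{-a^\alpha\|u\|_{F_\xi}^\alpha-b^\alpha\|u\|_{F_\eta}^\alpha\}\,du\,.
\]
Thus $\Phi$ is smooth for $a,b>0$ and continuous up to $b=0$.
Differentiate under the integral, substitute \eqref{eq:nu}, and apply
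Fubini's theorem and Parseval's identity again. This gives
\begin{equation}
  \label{eq:russo}
  a\,\partial_a\Phi=\alpha I_1\,,\qquad b\,\partial_b\Phi=\alpha I_2\,,
\end{equation}
an instance of the Margulis--Russo formula for Poisson processes, see
\cite[Ch.~19]{lp}.

To compare $I_1$ and $I_2$, introduce the random Euclidean seminorm
\[
  |x|_W^2=\langle B_Wx,x\rangle\,,\qquad
  B_W=\int\tau_W(y)\tau_W(y)^\top\nu_2(dy)\,.
\]
Although it is built from the jumps of $\eta$, its size on the jumps
of $\xi$ is controlled by $I_1$ alone.

\begin{lemma}
  \label{lem:bessel}
  We have $\E_\Q\,\nu_1\{x:|x|_W>1\}\leq CI_1$.
\end{lemma}
\begin{proof}
  Fix $x$ and write $W'=W+yy^\top$. Note that
  $Z(W)\chi_W(y)^2\leq Z(W')$. We use in turn \eqref{eq:tau} with the
  first part of Lemma~\ref{lem:gauss}, the Mecke formula
  \cite[Th.~4.1]{lp} for $\Pi_2$, and the inequality
  $\sum_{y\in\Pi_2}yy^\top\leq W$ with the second part of
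  Lemma~\ref{lem:gauss}:
  \begin{align*}
    \E\big[Z(W)\Ind{N_W(x)\leq1}|x|_W^2\big]
    &\leq\E\int Z(W')\Ind{N_{W'}(x)\leq3}
    \langle A_{W'}x,y\rangle^2\nu_2(dy)\\
    &=\E\Big[Z(W)\Ind{N_W(x)\leq3}
    \sum_{y\in\Pi_2}\langle A_Wx,y\rangle^2\Big]\\
    &\leq169\,\E\big[Z(W)\Ind{N_W(x)\leq3}N_W(x)^2\big]\,.
  \end{align*}
  By Markov's inequality,
  \[
    \Q\{|x|_W>1\}\leq\Q\{N_W(x)>1\}
    +169\,\E_\Q\big[\Ind{N_W(x)\leq3}N_W(x)^2\big]\,.
  \]
  By \eqref{eq:hom}, the $\nu_1$-integral of the right-hand side is
  $C\,\E_\Q\nu_1\{N_W>1\}$. It remains to note that $N_W(x)>1$ implies
  $1-\chi_W(x)\geq(1-e^{-1})\Prob{|g|\geq1}$.
\end{proof}

\begin{prop}
  \label{prop:diff}
  There is $C_0$, depending only on $\alpha$, such that for all
  $a,b,t>0$
  \begin{equation}
    \label{eq:diff}
    b\,\partial_b\Phi\leq
    C_0\Big(t^{-\alpha}a\,\partial_a\Phi+d\,\frac{t^2b^2}{a^2}\Big)\,.
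  \end{equation}
\end{prop}
\begin{proof}
  For a unit vector $z$ we have
  $1-\chi_W(rz)=\int_0^r\langle\tau_W(sz),z\rangle ds$, with a
  non-negative integrand. Integration against $r^{-1-\alpha}dr$ and
  the spectral measure shows that
  \[
    \alpha I_2=\E_\Q\int\langle\tau_W(y),y\rangle\,\nu_2(dy)\,.
  \]
  For $\nu_2$-almost all $y$, the vector $\tau_W(y)$ lies in the range
  of $B_W$. With the inverse taken on this range,
  \begin{equation}
    \label{eq:rank}
    \langle\tau_W(y),y\rangle\leq\|B_W^{-1/2}\tau_W(y)\|\,|y|_W\,,\qquad
    \int\|B_W^{-1/2}\tau_W\|^2d\nu_2=\operatorname{rank}B_W\leq d\,.
  \end{equation}
  Let $s=tb/a$ and $m=\E_\Q\nu_2\{y:|y|_W>s\}$. Use \eqref{eq:tau-y}
  where $|y|_W>s$. On the complement use \eqref{eq:rank}, the
  Cauchy--Schwarz inequality and \eqref{eq:hom}. This yields
  \[
    \alpha I_2\leq m+\Big(d\;\E_\Q\int_{|y|_W\leq s}|y|_W^2\,
    \nu_2(dy)\Big)^{1/2}
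    \leq m+C\sqrt{d s^2m}\leq C(m+ds^2)\,.
  \]
  For each fixed $W$, apply \eqref{eq:order} with $A=B_W^{1/2}$.
  Together with \eqref{eq:hom} and Lemma~\ref{lem:bessel}, it gives
  \[
    m\leq s^{-\alpha}(b/a)^\alpha\,\E_\Q\nu_1\{x:|x|_W>1\}
    \leq Ct^{-\alpha}I_1\,.
  \]
  The statement now follows from \eqref{eq:russo}.
\end{proof}

\subsection{An Anderson-type inequality}

\begin{theorem}
  \label{thr:main}
  Let $\xi$ and $\eta$ be $\sas$ vectors in $\R^d$ with
  $F_\xi\subset F_\eta$. Then, for each centred convex body $L$ and
  each $R>0$,
  \[
    \Prob{\eta\in RL}\geq e^{-Cd/R^2}\,\Prob{\xi\in L}\,,
  \]
  where $C$ depends only on $\alpha$.
\end{theorem}
\begin{proof}
  We may assume that $\xi$ is full-dimensional and independent of
  $\eta$. Fix $b_0>0$ and, for $b\in(0,b_0]$, put
  \[
    t(b)=(b_0/b)^{1/2}\,,\qquad
    a(b)=\exp\Big\{\frac{2C_0}{\alpha}\big(1-(b/b_0)^{\alpha/2}\big)\Big\}\,.
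  \]
  Then $a(b)\geq1=a(b_0)$, $a(0+)=a_0:=e^{2C_0/\alpha}$, and
  $ba'(b)=-C_0t(b)^{-\alpha}a(b)$. Along this curve the term with
  $\partial_a\Phi$ in \eqref{eq:diff} cancels, so that
  \[
    \big(\Phi(a(b),b)\big)'\leq C_0\,d\,t(b)^2\,b=C_0\,d\,b_0\,.
  \]
  Hence $\Phi(1,b_0)\leq\Phi(a_0,0)+C_0\,d\,b_0^2$. By
  \eqref{eq:anderson},
  \[
    \Prob{b_0\eta\in L}\geq\Prob{\xi+b_0\eta\in L}
    \geq e^{-C_0db_0^2}\,\Prob{a_0\xi\in L}\,.
  \]
  Replace $L$ by $a_0L$ and take $b_0=a_0/R$.
\end{proof}

\begin{remark}[Degenerate vectors]
  If $\eta$ is supported by a subspace $H$, then $d$ in
  Theorem~\ref{thr:main} can be replaced by $\dim H$. For this, replace
  $B_W^{-1/2}\tau_W(y)$ in \eqref{eq:rank} by its orthogonal projection
  on $B_W^{1/2}H$.
\end{remark}

\section{Moments of arbitrary norms}
\label{sec:moments}

\subsection{The whole range of orders}

\begin{theorem}
  \label{thr:moments}
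  If $\eta\preceq\xi$ in $\R^d$ and $\lambda\in(-d,\alpha)$, then, for
  each centred convex body $L$,
  \[
    M_\lambda(\eta,L)\leq C\sqrt{\frac{d}{\max(1,-\lambda)}}\;
    M_\lambda(\xi,L)\,.
  \]
\end{theorem}
\begin{proof}
  For $\lambda>-1$ this is \eqref{eq:john}. For $\lambda=-k\leq-1$ use
  \begin{equation}
    \label{eq:layer}
    \E\|\xi\|_L^{-k}=k\int_0^\infty\Prob{\xi\in rL}\,r^{-k-1}dr\,.
  \end{equation}
  Theorem~\ref{thr:main} gives
  $\E\|\eta\|_L^{-k}\geq R^{-k}e^{-Cd/R^2}\E\|\xi\|_L^{-k}$, and it
  suffices to take $R=\sqrt{d/k}$.
\end{proof}

\subsection{Moments of a fixed order}

If $\alpha\geq1$, the small jumps of $\xi$ accumulate, and this leads
to a logarithmic improvement. Put
\[
  w=w(\xi,L)=\sup_{s>0}s\,\Prob{\|\xi\|_L>s}^{1/\alpha}<\infty\,.
\]
We need two known results. The first is the \emph{Sudakov minoration}
for stable processes \cite[Th.~5.10]{lt}, due to Marcus and Pisier for
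$\alpha>1$ and to Talagrand for $\alpha=1$. If $n(\eps)$ is the least
cardinality of an $\eps$-net in $L^*$ for $\|\cdot\|_{F_\xi}$, then
\begin{equation}
  \label{eq:sud}
  \eps(\log n(\eps))^{1-1/\alpha}\leq Cw\quad(\alpha>1)\,,\qquad
  \eps\log^+\log n(\eps)\leq Cw\quad(\alpha=1)\,.
\end{equation}
The second is \emph{Kanter's inequality} \cite[Prop.~2.7]{lt}: for
independent symmetric vectors $X_1,\dots,X_n$,
\[
  \Prob{X_1+\cdots+X_n\in L}\leq
  \frac32\Big(1+\sum_i\Prob{X_i\notin L}\Big)^{-1/2}\,.
\]
Apply it to $rL$ and to independent copies of $n^{-1/\alpha}\xi$. With
$p=\Prob{\xi\in rL}$ we obtain
$n\Prob{\|\xi\|_L>n^{1/\alpha}r}\leq9/(4p^2)$ for all $n\geq1$, whence
\begin{equation}
  \label{eq:kanter}
  w(\xi,L)^\alpha\,\Prob{\xi\in rL}^2\leq5r^\alpha\,,\quad r>0\,.
\end{equation}

\begin{lemma}
  \label{lem:log}
  If $\alpha\in[1,2)$, $\lambda\in(0,\alpha)$ and $\eta\preceq\xi$,
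  then
  \[
    M_\lambda(\eta,L)\leq C_\lambda\sqrt{d/\ell(d)}\;w(\xi,L)\,.
  \]
\end{lemma}
\begin{proof}
  Assume that $\xi$ is full-dimensional and $w=1$. If $\Pi$ has a
  point outside $sL$, then by Anderson's inequality the conditional
  probability that $W^{1/2}G\notin sL$ is at least $\Prob{|g|\geq1}$.
  Thus $1-\exp\{-s^{-\alpha}\nu_\xi(L^c)\}\leq Cs^{-\alpha}$, and
  letting $s\to\infty$ gives $\nu_\xi(L^c)\leq C$.

  Put $\Sigma=\int_Lxx^\top\nu_\xi(dx)$ and $A=\Sigma^{-1/2}$. Since
  $\int_L\|Ax\|^2\nu_\xi(dx)\leq d$,
  \[
    \nu_\xi\{x:\|Ax\|>\sqrt d\}\leq\nu_\xi(L^c)+1\leq C\,.
  \]
  By \eqref{eq:euc-mom}, Jensen's inequality, \eqref{eq:euc-tail} and
  \eqref{eq:hom},
  \begin{equation}
    \label{eq:euc-part}
    (\E\|A\eta\|^\lambda)^{1/\lambda}
    \leq C_\lambda\big(\E\|A^\top G\|_{F_\xi}^\alpha\big)^{1/\alpha}
    \leq C_\lambda\sqrt d\,.
  \end{equation}

  By \eqref{eq:sud}, there is an $\eps$-net $T\subset L^*$ with at
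  most $16\sqrt d$ points and $\eps^\alpha\leq C/\ell(d)$. Given
  $u\in L^*$, choose $v\in T$ with $\|u-v\|_{F_\xi}\leq\eps$. Since
  $|\langle u-v,x\rangle|\leq2$ on $L$, \eqref{eq:nu} gives
  \[
    \langle\Sigma(u-v),u-v\rangle
    \leq\int\min(4,\langle u-v,x\rangle^2)\,\nu_\xi(dx)
    \leq C\eps^\alpha\,.
  \]
  Consequently, with $N(x)=\max_{v\in T}|\langle v,x\rangle|$,
  \[
    N(x)\leq\|x\|_L\leq N(x)+C\ell(d)^{-1/2}\|Ax\|\,.
  \]
  The rank of $N$ is at most $16\sqrt d$, so \eqref{eq:john} gives
  \[
    (\E N(\eta)^\lambda)^{1/\lambda}\leq4d^{1/4}M_\lambda(\xi,L)
    \leq C_\lambda d^{1/4}\,.
  \]
  Combine this with \eqref{eq:euc-part}.
\end{proof}

\begin{theorem}
  \label{thr:fixed}
  For each $\lambda<\alpha$ and all $d>-\lambda$, we have
  $D_\alpha(d,\lambda)\leq C_\lambda\sqrt{d/\ell(d)}$.
\end{theorem}
\begin{proof}
  In view of Theorem~\ref{thr:moments}, assume that $\alpha\geq1$. By
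  \eqref{eq:kanter} and \eqref{eq:layer}, $M_{-\alpha/4}(\xi,L)\geq cw$.
  Since $M_\lambda$ increases with $\lambda$, Lemma~\ref{lem:log}
  settles all $\lambda\geq-\alpha/4$.

  Let $\lambda=-k<-\alpha/4$ and let $\xi$ be full-dimensional. If $k$
  is at least the dimension of the space, then
  $\E\|\eta\|_L^{-k}=\infty$ and there is nothing to prove. Otherwise
  $\E\|\xi\|_L^{-k}$ is finite. Let $W$ be the random matrix of $\xi$,
  and let $Z_r$ and $\psi_{W,r}$ be the functions of
  Section~\ref{sec:gauss} for the body $rL$. Let $\Q'$ be the
  probability measure on pairs $(W,r)$ proportional to
  $Z_r(W)r^{-k-1}\mathbf{P}(dW)\,dr$. By \eqref{eq:layer}, each $X$
  independent of $\xi$ satisfies
  \begin{equation}
    \label{eq:ratio}
    \frac{\E\|\xi+X\|_L^{-k}}{\E\|\xi\|_L^{-k}}
    =\E_{\Q'}\E_X\psi_{W,r}(X)\,.
  \end{equation}
  If $X$ is a copy of $\xi$, this equals $2^{-k/\alpha}=:4p$. Hence
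  $\E_X\psi_{W,r}(X)\geq2p$ on a set of pairs $(W,r)$ of
  $\Q'$-measure at least $2p$.

  For each such pair, the centred convex body
  $L'=\{\psi_{W,r}\geq p\}$ satisfies $\Prob{X\in L'}\geq p$. By
  \eqref{eq:kanter}, $w(\xi,L')\leq C_k$. Lemma~\ref{lem:log} and
  Markov's inequality give $\Prob{\eta\in RL'}\geq\frac12$ for
  $R=C_k\sqrt{d/\ell(d)}$. Therefore \eqref{eq:ratio} is at least
  $p^2$ for $X=\eta/R$, taken independent of $\xi$. By
  \eqref{eq:anderson},
  $\E\|\eta/R\|_L^{-k}\geq p^2\,\E\|\xi\|_L^{-k}$, as required.
\end{proof}

\section{Optimality of the bounds}
\label{sec:lower}

The examples use the maximum norm. A single block below rests on the
classical use of Khintchine's inequality to show that $\ell_\infty^n$
is far from the subspaces of $L_\alpha$. The logarithmic factors come
from choosing the right number of independent blocks.

\begin{example}[Independent blocks]
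  \label{ex:blocks}
  Let $\delta$ be uniform on $\{-1,1\}^n$, and let $\xi_0$ be the
  $\sas$ vector in $\R^n$ with
  $\|u\|_{F_{\xi_0}}^\alpha=\E|\langle u,\delta\rangle|^\alpha$. By the
  inequalities of Khintchine and H\"older,
  \[
    \|u\|_{F_{\xi_0}}\geq\kappa\|u\|
    \geq\kappa n^{1/2-1/\alpha}\|u\|_\alpha\,,
  \]
  where $\kappa\in(0,1]$ depends only on $\alpha$. Let $\xi$ consist of
  $m$ independent copies of $\xi_0$, and let
  $\eta=\kappa n^{1/2-1/\alpha}(\theta_1,\dots,\theta_{nm})$ with
  independent standard $\sas$ variables $\theta_j$. Then
  $\eta\preceq\xi$. If $d\geq nm$, both vectors are placed in $\R^d$ by
  adding zero coordinates.
\end{example}

\begin{lemma}
  \label{lem:blocks}
  Let $\beta=\ell(n)^{1/\alpha}$. There are $C_1\geq1$ and $c_1>0$,
  depending only on $\alpha$, such that in Example~\ref{ex:blocks}
  \begin{align}
    \label{eq:b1}
    \Prob{\|\xi_0\|_\infty>s}&\leq\tfrac12(C_1/s)^\alpha\,,
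    && s\geq C_1\beta\,,\\
    \label{eq:b2}
    \Prob{\|\xi\|_\infty\leq C_1\beta}&\geq e^{-m/\ell(n)}\,,\\
    \label{eq:b3}
    \Prob{\|\eta\|_\infty\leq s\sqrt n}&\leq e^{-c_1ms^{-\alpha}}\,,
    && s\geq n^{-1/\alpha}\,,\\
    \label{eq:b4}
    (\E\|\eta\|_\infty^{-k})^{-1/k}&\geq c_1\sqrt n\,(m/k)^{1/\alpha}\,,
    && 1\leq k\leq nm/2\,.
  \end{align}
\end{lemma}
\begin{proof}
  Write $\xi_0=\sum_jr_j\delta_j$, where $(r_j)$ is a Poisson process
  with intensity $c\,r^{-1-\alpha}dr$ and the $\delta_j$ are
  independent copies of $\delta$. For $s\geq1$, let $Y_s$ be the sum of
  the terms with $r_j\leq s$. Then
  $\Prob{\xi_0\neq Y_s}\leq Cs^{-\alpha}$. Adding a point $r$ changes
  $\|Y_s\|_\infty$ by at most $r$, so the Poincar\'e inequality for
  Poisson processes \cite[Th.~18.7]{lp} bounds its variance by
  $C\int_0^sr^{1-\alpha}dr\leq Cs^{2-\alpha}$.

  Put $r_0=(\log(16n))^{-1/\alpha}$. For the terms with $r_j\leq r_0$
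  use, conditionally on $(r_j)$, the maximal inequality for $n$
  Rademacher sums. For the others use the triangle inequality. This
  gives
  \[
    \E\|Y_s\|_\infty\leq C\sqrt{\log(16n)}\;r_0^{1-\alpha/2}
    +C\int_{r_0}^sr^{-\alpha}dr
    \leq C\beta+C\int_1^sr^{-\alpha}dr\,.
  \]
  As $\beta\geq1$, this is at most $s/2$ for $s\geq C_1\beta$ if $C_1$
  is large. Chebyshev's inequality proves \eqref{eq:b1}, after
  increasing $C_1$. Then \eqref{eq:b2} follows from
  $1-x/2\geq e^{-x}$ on $[0,1]$.

  The function $s^\alpha(\Prob{|\theta_1|\leq s}^{-\alpha}-1)$ is
  continuous and positive, and has positive limits at zero and at
  infinity. Hence, for some $c_0\in(0,1]$,
  \[
    \Prob{|\theta_1|\leq s}\leq(1+c_0s^{-\alpha})^{-1/\alpha}\,,
    \quad s>0\,.
  \]
  This implies \eqref{eq:b3}. It also shows that
  $Y=c_0(\max_j|\theta_j|)^{-\alpha}$ satisfies
  $\Prob{Y\geq y}\leq(1+y)^{-h}$ with $h=nm/\alpha$. For
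  $q=k/\alpha\in[\frac12,\frac h2]$, Stirling's formula gives
  \[
    \E Y^q\leq\frac{\Gamma(q+1)\Gamma(h-q)}{\Gamma(h)}\leq(Cq/h)^q\,,
  \]
  which yields \eqref{eq:b4}.
\end{proof}

\begin{theorem}
  \label{thr:lower-prob}
  If $1\leq R\leq c\sqrt d$, then there are $\eta\preceq\xi$ in $\R^d$
  and a centred cube $L$ such that
  \[
    \Prob{\eta\in RL}\leq
    \exp\Big\{-\frac{c\,d}{R^2\ell(R)}\Big\}\,\Prob{\xi\in L}\,.
  \]
\end{theorem}
\begin{proof}
  Let $n$ be the least integer with $c_1(\sqrt n/(C_1R))^\alpha\geq2$.
  Then $n\leq CR^2\leq d$. Take $m=\lfloor d/n\rfloor$ and
  $L=[-C_1\beta,C_1\beta]^d$. By \eqref{eq:b3} with
  $s=C_1\beta R/\sqrt n$, we have
  $\Prob{\eta\in RL}\leq e^{-2m/\ell(n)}$. Compare this with
  \eqref{eq:b2}, noting that $m\geq d/(2n)$ and $\ell(n)\leq C\ell(R)$.
\end{proof}

\begin{theorem}
  \label{thr:lower-mom}
  If $\lambda\in(-d,\alpha)$ and $k=\max(1,-\lambda)$, then
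  \[
    D_\alpha(d,\lambda)\geq c\sqrt{\frac{d}{k\,\ell(d/k)}}\,.
  \]
\end{theorem}
\begin{proof}
  Put $n=\lfloor d/(2k\ell(d/k))\rfloor$. If $n<2$, take $\eta=\xi$.
  Otherwise use Example~\ref{ex:blocks} with $m=\lceil k\ell(n)\rceil$,
  so that $2k\leq nm\leq d$ and $\beta^\alpha\leq m/k\leq2\beta^\alpha$.
  Let $L=[-1,1]^d$. It suffices to show that
  $M_\lambda(\eta,L)\geq c\sqrt n\,M_\lambda(\xi,L)$. By \eqref{eq:b2}
  and \eqref{eq:b4},
  \begin{equation}
    \label{eq:neg}
    M_{-k}(\xi,L)\leq C\beta\,,\qquad M_{-k}(\eta,L)\geq c\beta\sqrt n\,.
  \end{equation}
  This settles $\lambda\leq-1$.

  Let $\lambda>-1$, so that $k=1$. By \eqref{eq:b1},
  $\Prob{\|\xi\|_\infty>s}\leq(C\beta/s)^\alpha$ for all $s>0$. By
  \eqref{eq:b3}, $\Prob{\|\eta\|_\infty>s\sqrt n}\geq c(\beta/s)^\alpha$
  for $s\geq\beta$. For $\lambda\in[\alpha/2,\alpha)$, integration
  gives
  \[
    \E\|\xi\|_\infty^\lambda\leq\frac{C\beta^\lambda}{\alpha-\lambda}\,,
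    \qquad
    \E\|\eta\|_\infty^\lambda\geq
    \frac{c(\beta\sqrt n)^\lambda}{\alpha-\lambda}\,,
  \]
  which is the claim. For $\lambda\in(-1,\alpha/2)$ use
  $M_\lambda(\xi,L)\leq M_{\alpha/2}(\xi,L)\leq C\beta$ and
  $M_\lambda(\eta,L)\geq M_{-1}(\eta,L)$ together with \eqref{eq:neg}.
\end{proof}

Theorems~\ref{thr:moments} and~\ref{thr:lower-mom} prove
\eqref{eq:two-sided}. Theorems~\ref{thr:fixed}
and~\ref{thr:lower-mom} show that $D_\alpha(d,\lambda)$ has exact
order $\sqrt{d/\ell(d)}$ for each fixed $\lambda<\alpha$.

\begin{remark}[Coupling]
  Theorem~10.4 of \cite{mol} states that $\eta\preceq\xi$ admits a
  coupling with $|\langle\eta,u\rangle|\leq|\langle\xi,u\rangle|$ for
  all $u$ at once. This would give $D_\alpha(d,\lambda)=1$, and so it
  cannot hold as stated. Theorem~\ref{thr:main} may be used in its
  place.
\end{remark}

\begin{remark}[The remaining gap]
  By Theorem~\ref{thr:lower-prob}, the exponent $d/R^2$ in
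  \eqref{eq:intro} has the optimal order for $\alpha<1$ and
  $1\leq R\leq c\sqrt d$, and the power of $R$ is optimal for every
  $\alpha\in(0,2)$. For $\alpha\geq1$, Theorem~\ref{thr:fixed} suggests
  that the exponent can be lowered to $d/(R^2\ell(R))$, which would
  close the gap in \eqref{eq:two-sided}. This is not proved here.
\end{remark}

\end{document}
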